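\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bP}{\mathbb P}
\newcommand{\tn}{\tilde n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\lessapprox}

\begin{document}

\title{The sharp stability threshold of FLRW for the massless-scalar field system with positive cosmological constant}
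\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournodavlos proved that every expanding flat FLRW solution of the Einstein-massless-scalar field system on $\mathbb T^3$ with $\Lambda>0$ is future stable, in a neighborhood of unspecified size. We determine this size, up to absolute constants, for the whole FLRW family. When the initial momentum of the scalar field is fixed and nonzero and $\Lambda\to0$, it is of order $\Lambda^{1/6}$. We then go past the threshold. All perturbations remain future complete up to a larger size $\Lambda^{(1-\alpha)/6}$, $\alpha>0$. Those that are not almost translation invariant are future complete under a smallness condition independent of $\Lambda$. For the latter, far above the threshold, the metric at infinity is given to leading order by a variational formula. No symmetry is assumed.
\end{abstract}

\section{Introduction}

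We study the future of solutions to
\begin{equation}\label{EE}
{\bf Ric}_{\mu\nu}=\Lambda{\bf g}_{\mu\nu}+\partial_\mu\psi\partial_\nu\psi,\qquad \square_{\bf g}\psi=0,\qquad\Lambda>0,
\end{equation}
arising from smooth data $(\Sigma_0=\mathbb T^3,\mathring g,\mathring k,\mathring\psi,\mathring\varphi)$ subject to the constraints
\begin{equation}\label{constraints}
\mathring R-|\mathring k|^2+(\tr\mathring k)^2=2\Lambda+\mathring\varphi^2+|\mathring\nabla\mathring\psi|^2,\qquad
\operatorname{div}\mathring k-\mathrm d\tr\mathring k=-\mathring\varphi\,\mathrm d\mathring\psi .
\end{equation}
Fournodavlos \cite{F} showed that data close to a fixed FLRW solution give a future global solution. Its rescaled spatial metric and scalar field converge, at an optimal rate, to limits near those of the background. How close the data have to be depends on the background, in a way that is not quantified there.

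We find the optimal dependence (Theorem \ref{thm:threshold}). We also show that global existence and the asymptotics of \cite{F} outlast the stability of FLRW: generically, they hold in a neighborhood whose size does not depend on $\Lambda$ (Theorem \ref{thm:main}). The perturbation then drives the expansion for an arbitrarily long time before $\Lambda$ takes over, and it alone determines the limiting metric (Theorem \ref{thm:limit}). Whether the genericity condition can be dropped remains open, see Remark \ref{rem:open}.

Global results with accelerated expansion go back to Friedrich \cite{Fr} in vacuum, Ringstr\"om \cite{Rin} for scalar fields, and Rodnianski--Speck \cite{RS} for fluids. Since \cite{F}, the class of backgrounds and the description of infinity have been extended by Fournodavlos--Schlue \cite{FSc}, Hintz--Vasy \cite{HV}, Cicortas \cite{Ci} and Leimbacher \cite{Le}. Mondal \cite{Mo} allows large high order norms, on a slice whose mean curvature is already near its de Sitter value. In these works the rate of exponential expansion is fixed, and it is what makes the nonlinear terms integrable. Without acceleration, Bernhardt \cite{Be} proved stability for exponential potentials and scale factors $t^q$, $\frac23<q<1$, using a splitting into averages and oscillations that we also employ. Our solutions may instead expand like $t^{1/3}$ and then like $t^{1/2}$ for arbitrarily long, and the quadratic terms are not absolutely integrable uniformly in $\Lambda$.

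The underlying physical picture is known. Short waves act on average as massless Vlasov matter, see Isaacson \cite{Is}, Burnett \cite{Bu} and, for rigorous local results, Huneau--Luk \cite{HL}. Lott \cite{Lo} studied such backreaction in expanding vacuum spacetimes. Bianchi I solutions with this matter isotropize, as shown under reflection symmetry by Rendall \cite{Re} and Heinzle--Uggla \cite{HU}. Er\"oncel et al.\ \cite{Er} argued that fluctuations turn a stiff era into a radiation era, and East et al.\ \cite{Ea} observed numerically that inflation can start after a period dominated by gradients.

\subsection{The FLRW model}

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. After rescaling ${\bf g}$ and adding a constant to $\psi$, the backgrounds are ${\bf g}_F=-dt^2+a_F^2\delta_{ij}dx^idx^j$ with
\[
a_F^3=\cosh 3H_\infty t+\frac{H_0}{H_\infty}\sinh3H_\infty t,\qquad
\psi_F=\int_0^t\frac{\varphi_0}{a_F^3},\qquad H_\infty^2=\frac\Lambda3,\qquad H_0^2=\frac\Lambda3+\frac{\varphi_0^2}6 ,
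\]
where $\varphi_0\in\mathbb R$ and $H_0,H_\infty>0$. Put $a_F^\infty=\lim e^{-H_\infty t}a_F$ and $\psi_F^\infty=\lim\psi_F$. The threshold is
\begin{equation}\label{threshold}
\eps_*=\min\Big\{1,\ \frac{\Lambda^{1/6}H_0^{2/3}}{(1+H_0)^{1/2}}\Big\}.
\end{equation}
For $H_0\le M$ we have, with constants depending on $M$,
\begin{equation}\label{threshold2}
\eps_*\approx\sqrt\Lambda+\Lambda^{1/6}|\varphi_0|^{2/3}\approx\sqrt\Lambda\,(a_F^\infty)^2 .
\end{equation}

Write $\|\cdot\|_r$ for the $H^r(\mathbb T^3)$ norm. An \emph{$\eps$-perturbation of order $N$} is a smooth solution of \eqref{constraints} with $\tr\mathring k<0$ and
\begin{equation}\label{data}
\|\mathring g-\delta\|_{N+1}+\|\mathring k^i{}_j+H_0\delta^i_j\|_N+\|\mathring\psi\|_{N+1}+\|\mathring\varphi-\varphi_0\|_N\le\eps .
\end{equation}
The sign condition is automatic when $\eps\ll H_0$, in particular when $\eps\ll\eps_*$. The smallness assumption of \cite{F}, where $N\ge4$, implies \eqref{data} in harmonic coordinates on $\Sigma_0$.

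\subsection{Our approach to the dynamical problem}\label{subsec:approach}

We write the metric, the second fundamental form of the slices, and the normal derivative of $\psi$ as
\begin{equation}\label{metric}
\begin{gathered}
{\bf g}=a^2(\eta)\big[-n^2d\eta^2+g_{ij}(dx^i+X^id\eta)(dx^j+X^jd\eta)\big],\qquad dt=a\,d\eta,\\
k^i{}_j=-a^{-1}(\cH\delta^i_j+S^i{}_j),\qquad \tr S=0,\qquad e_0\psi=a^{-1}\pi .
\end{gathered}
\end{equation}
Let $\Delta$ and $dV$ be the Laplacian and volume form of $g$. We impose a version of the gauge of Andersson--Moncrief \cite{AM}:
\begin{equation}\label{gauge}
\cH=\cH(\eta),\qquad\Delta x^i=0,\qquad\int dV=\int n\,dV=1,\qquad\int X^i\,dx=0 .
\end{equation}
We set $p=\int\pi\,dV$ and let $G$ be the matrix $\int g^{ij}dx$. In Theorem \ref{thm:threshold}, if $H_0$ exceeds an absolute constant $M_0$, we first follow the normal geodesics of $\Sigma_0$, with $n=1$, $X=0$, $a=a_F$. We switch to \eqref{gauge}, continuing $t$, if and when $\partial_ta_F$ has dropped to $M_0$.

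While the torus is smaller than the Hubble radius, the perturbation consists of waves of amplitude $\eps/a$. On the background, $\int(\eps/a)\,d\eta\approx\eps/\eps_*$, which explains the threshold. Beyond it, the cubic terms in the energy identities are as large as the linear damping. However, three waves resonate only when they are collinear, and their interaction then vanishes because gravitational waves are transverse. We remove the cubic terms by a normal form, an idea of Shatah \cite{Sh}, applied to the energy as in \cite{HITW}. As a result the wave actions are almost conserved. Together with an almost monotone quantity, they confine $G$ to a bounded set.

\subsection{The main results}

We say that a development \emph{has limits $(g^\infty,\psi^\infty)$ in $H^r$} if it is future causally geodesically complete, $g^\infty$ is a Riemannian metric, and
\begin{equation}\label{asym}
e^{2H_\infty t}\big\|\big(n-1,\ a^{-1}X,\ k^i{}_j+H_\infty\delta^i_j,\ e_0\psi,\ e^{-2H_\infty t}a^2g-g^\infty,\ \psi-\psi^\infty\big)\big\|_r
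\end{equation}
stays bounded as $t\to\infty$. These are the rates of \cite{F}.

\begin{theorem}\label{thm:threshold}
There are absolute constants $N_0,\alpha,c,C>0$ such that the following holds for every $\Lambda>0$ and $\varphi_0\in\mathbb R$, for perturbations of order $N_0$.
\begin{enumerate}
\item[(a)] If $\eps\le c\,\eps_*^{1-\alpha}$, the development of every $\eps$-perturbation has limits in $H^1$.
\item[(b)] If $\eps\le c\,\eps_*$, then $\|(a_F^\infty)^{-2}g^\infty-\delta\|_3+\|\psi^\infty-\psi_F^\infty\|_3\le C\eps/\eps_*$.
\item[(c)] If $\eps_*\le\eps\le c$, there is an $\eps$-perturbation whose development has limits in $H^1$ with
\[
C^{-1}\frac\eps{\eps_*}\,\delta\le(a_F^\infty)^{-2}g^\infty\le C\frac\eps{\eps_*}\,\delta .
\]
\end{enumerate}
\end{theorem}

Thus the final state stays near that of FLRW for $\eps\ll\eps_*$, and in general does not for $\eps\gg\eps_*$. The proof is in Section \ref{sec:large}. It rests on the next two theorems, which need less regularity and reach much further.

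To state them, let $f_0$ be the solution with zero mean of $(-\Delta_\delta+\frac32\varphi_0^2)f_0=\int\tr\mathring k\,dx-\tr\mathring k$, and let $TT$ denote the flat transverse traceless part. Define
\begin{equation}\label{d}
U=\big(\mathring g^{TT},\ \mathring k^{TT},\ \mathring\psi+\varphi_0f_0,\ \mathring\varphi-3H_0\varphi_0f_0\big),\qquad
d=\min_{v\in\mathbb R^3,\,|v|=1}\|v^i\partial_iU\|_{-1}.
\end{equation}
The nonconstant part of $U$ is the linearly gauge invariant wave content of the data. The number $d$ vanishes exactly when $U$ is invariant under translations in some direction.

\begin{theorem}\label{thm:main}
Let $N\ge3$ be an integer and $M\ge1$. There are $\alpha,c,C>0$, depending only on $N$ and $M$, with the following property. Let $H_0\le M$, and consider an $\eps$-perturbation of order $N$ with
\begin{equation}\label{hyp}
\eps\le c\,(\eps_*+d)^{1-\alpha}.
\end{equation}
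Then the gauge \eqref{gauge} covers the future of a slice within distance $C\eps$ of $\Sigma_0$. The development has limits in $H^{N-2}$, and $g^\infty,\psi^\infty\in H^N$. With $\nu=\min\{1,(\eps_*+d)/\eps\}$, we have at all times
\begin{equation}\label{main.est}
\begin{gathered}
|G|+|G^{-1}|\le C\nu^{-C},\\
\|g^{-1}-G\|_N+\|(S,\,\pi-p,\,\partial\psi)\|_{N-1}\le C\nu^{-C}\eps\,\big(a^{-1}+\sqrt\Lambda\big).
\end{gathered}
\end{equation}
If $\eps\le c\,\eps_*$, then also
\begin{equation}\label{stab}
\|(a_F^\infty)^{-2}g^\infty-\delta\|_N+\|\psi^\infty-\psi_F^\infty\|_N\le C\eps/\eps_* .
\end{equation}
\end{theorem}
\begin{proof}
Combine Propositions \ref{prop:global}, \ref{prop:limits} and \ref{prop:stab}.
\end{proof}

If $d\ge\kappa\eps$, then \eqref{hyp} holds as soon as $\eps^\alpha\le c\kappa^{1-\alpha}$. This condition involves neither $\Lambda$ nor $\varphi_0$.

\begin{theorem}\label{thm:limit}
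In Theorem \ref{thm:main}, assume that $d\ge\kappa\eps$ and $\eps\ge\kappa\eps_*$, for a fixed $\kappa\in(0,1)$, and that $\eps$ is small in terms of $N,M,\kappa$. Then the eigenvalues of $g^\infty$ are comparable to $\eps/\sqrt\Lambda$, with constants depending only on $N,M,\kappa$.

If $\eps_*/\eps$ is also small, let $\mathcal I_\xi\ge0$ be the wave actions \eqref{actions}. The function
\[
W(G)=\sum_{\xi\in\mathbb Z^3\setminus\{0\}}\mathcal I_\xi\,(G^{ij}\xi_i\xi_j)^{1/2}
\]
has a unique minimizer $G_*$ among positive matrices of determinant one, and
\begin{equation}\label{formula}
\big\|\big(8\Lambda/W(G_*)\big)^{1/2}g^\infty-G_*^{-1}\big\|_N\to0\qquad\text{as }\ \eps+\eps_*/\eps\to0,
\end{equation}
uniformly in the background and the data.
\end{theorem}

The proof is in Section \ref{subsec:above}.

\begin{remark}
For a fixed background and $N\ge4$, Theorem \ref{thm:main} gives the asymptotics of \cite{F} in our gauge, since $H^{N-2}\subset C^{N-4}$. Our top order bound is one derivative below that of \cite{F}, because of the change of initial slice. The growth in Theorem \ref{thm:threshold}(c) is not caused by the choice of $t$. Indeed, \eqref{lapse.int} makes $H_\infty\int\|n-1\|_{L^\infty}dt$ small, so $t$ differs from the Lorentzian distance to $\Sigma_0$ by a small fraction of $H_\infty^{-1}$.
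\end{remark}

\begin{remark}\label{rem:open}
One would like future completeness of \emph{all} $\eps$-perturbations, with $\eps$ independent of $\Lambda$. We do not prove this. The data left out by \eqref{hyp} are those with $\eps_*+d<(\eps/c)^{1/(1-\alpha)}$. For them no uniform bound on $G$ is possible. For example, if $\varphi_0=0$ and the data are homogeneous and vacuum with shear $\eps\gg\sqrt\Lambda$, then $|S|\approx\eps a^{-2}$ and $6\cH^2=2\Lambda a^2+|S|^2$. Hence $|G|$ reaches a positive power of $\eps/\sqrt\Lambda$. The same example shows that a power of $\nu$ is needed in \eqref{main.est}.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:setup} contains the reduced equations and the choice of the first slice. The bootstrap assumptions are stated in Section \ref{sec:boots} and improved in Section \ref{sec:global}. Section \ref{sec:asym} treats the behavior at infinity. These four sections work under the hypotheses of Theorem \ref{thm:main}. Section \ref{sec:large} removes the bound on $H_0$, and Appendix \ref{app} recalls the local theory.

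\subsection{Notation}

\begin{itemize}
\item $s=N-1\ge2$, $'=\partial_\eta$, $\tn=n-1$. The measure $dx$ has mass one, $dV=\sqrt{\det g}\,dx$, and $\langle u,v\rangle=\int u\cdot\bar v\,dx$. Hats denote Fourier coefficients, and Fourier multipliers are denoted by their symbols.
\item Small Latin indices refer to coordinates and capital ones to a frame. Repeated indices are summed. $|G|$ is the operator norm.
\item $C$ and the constants in $\lesssim$, $\approx$ depend only on $N,M$. We write $C_G$ for a quantity bounded by $C(|G|+|G^{-1}|)^C$.
\item $A\la B$ means $A\le C\eps^{-C\beta}B$, where $\beta>0$ is the small exponent of Section \ref{sec:boots} and $C$ does not depend on $\beta$. Unless stated otherwise, $O(B)$ and $O_r(B)$ are quantities whose absolute value, respectively $H^r$ norm, is $\la B$.
\end{itemize}

\section{Setting up the perturbed problem}\label{sec:setup}

\subsection{The reduced Einstein equations}

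Let $\partial_0=\partial_\eta-\mathcal L_X$ and $\mathfrak m=3\cH^2-\Lambda a^2$. All geometric operations below refer to $g$.

\begin{lemma}\label{lem:red}
In the gauge \eqref{gauge} we have $a'=\cH a$, and $P=a^2p$ is constant. The evolution equations are
\begin{align}
&\partial_0g^{ij}=-2nS^{ij}-2\cH\tn g^{ij},\qquad\partial_0\psi=n\pi,\label{g.eq}\\
&\partial_0S^{ij}+(2+5\tn)\cH S^{ij}=-nRic^{ij}-2nS^{ib}S_b{}^j+n\nabla^i\psi\nabla^j\psi+\nabla^i\nabla^jn+fg^{ij},\label{S.eq}\\
&\partial_0\pi+(2+3\tn)\cH\pi=n\Delta\psi+\nabla n\cdot\nabla\psi,\label{pi.eq}
\end{align}
where $3f=n(|S|^2+\pi^2-2\mathfrak m)-\Delta n$. Moreover,
\begin{align}
&R=|S|^2+\pi^2+|\nabla\psi|^2-2\mathfrak m,\qquad\nabla_iS^i{}_j=\pi\partial_j\psi,\label{con}\\
&-\Delta n+n(\mathfrak m+|S|^2+\pi^2)=3(\cH^2-\cH'),\label{n.eq}\\
&\Delta X^i=2nS^{bc}\Gamma^i_{bc}-2S^{ib}\partial_bn-2n\pi\nabla^i\psi+\cH\nabla^in,\label{X.eq}\\
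&Ric^{ij}=\tfrac12\Delta g^{ij}-g^{bl}g^{cr}\Gamma^i_{bc}\Gamma^j_{lr},\qquad
\partial_ig^{ij}=\tfrac12g^{ij}g_{bc}\partial_ig^{bc}.\label{Ric}
\end{align}
Here $\Delta=g^{bc}\partial_b\partial_c$ acts on components as on scalars.
\end{lemma}
\begin{proof}
The slices have volume $a^3$, so the first variation of volume and $\int n\,dV=1$ give $a'=\cH a$. Equations \eqref{g.eq}--\eqref{n.eq} come from inserting \eqref{metric} into the ADM equations, the constraints and the wave equation. The equation for $k$ is split into its traceless part and its trace, and $R$ is eliminated from the latter and from $f$. The quantity $P$ is the flux of the conserved current $\partial_\mu\psi$.

Applying $\partial_0$ to $\Delta x^i=0$ gives $\Delta X^i=\operatorname{div}[(\cH\tn-2nS)\nabla x^i]$. This is \eqref{X.eq}, by \eqref{con} and $\nabla_b\nabla_cx^i=-\Gamma^i_{bc}$. Finally, \eqref{Ric} consists of Bochner's formula for the harmonic functions $x^i,x^j$ and the condition $\Delta x^j=0$.
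\end{proof}

\subsection{The initial slice}

\begin{lemma}\label{lem:slice}
If $\eps$ is small, there is a smooth Cauchy hypersurface of constant mean curvature within distance $C\eps$ of $\Sigma_0$. In harmonic coordinates on it, $\cH>0$ and
\[
|a-1|+|P-\varphi_0|+\|g-\delta\|_N+\|\psi\|_N+\|(S,\pi-p)\|_{N-1}\lesssim\eps .
\]
The quantity $U$ formed from the new data differs from \eqref{d} by a constant and a term of $L^2$ norm $\lesssim\eps^2$.
\end{lemma}
\begin{proof}
By the local theory in wave coordinates \cite{RinBook}, the development contains a slab $|t|\le t_0(N,M)$, with $\partial_t$ the unit normal along $\Sigma_0$. On this slab $({\bf g}-{\bf g}_F,\psi-\psi_F)$ has size $\lesssim\eps$ in $H^{N+1}\cap C^2$. The mean curvature of a graph $t=F(x)$ is
\[
-3H_0+\big(-\Delta_\delta+\tfrac32\varphi_0^2\big)F+\mathcal R(F),\qquad\mathcal R(0)=\tr\mathring k+3H_0 .
\]
Each term of $\mathcal R$ is at least quadratic in $(F,\partial F,\partial^2F)$, or contains ${\bf g}-{\bf g}_F$ or its first derivatives evaluated on the graph. On the ball $\|F\|_{N+1}\le C_1\eps$, the trace theorem and the $C^2$ bound give
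\[
\|\mathcal R(F)\|_{N-1}\lesssim\eps+(C_1\eps)^2,\qquad\|\mathcal R(F)-\mathcal R(\tilde F)\|_0\lesssim C_1\eps\|F-\tilde F\|_2 .
\]
Let $F_1$ be the solution with zero mean of $(-\Delta_\delta+\frac32\varphi_0^2)F_1=\int\mathcal R(F)dx-\mathcal R(F)$. For $C_1$ large, the map $F\mapsto F_1-\min F_1$ preserves the ball and is a contraction in $H^2$. The graph of its fixed point has constant mean curvature and is smooth by elliptic regularity. At a zero of $F\ge0$ the mean curvature is $\tr\mathring k-\Delta_{\mathring g}F<0$, so $\cH>0$.

The trace theorem bounds the induced data. Harmonic coordinates are obtained as $x^i+u^i$, with $u$ periodic and $\|u\|_{N+1}\lesssim\eps$.

Up to errors $\lesssim\eps^2$ in $L^2$, $F$ equals $f_0$ plus a constant. To the same accuracy, Taylor expansion shows that the two fundamental forms change by pure traces and symmetrized gradients, which have no $TT$ part. The pair $(\psi,e_0\psi)$ changes by $(\varphi_0F,-3H_0\varphi_0F)$. This proves the last claim, since $f_0=0$ for the new data.
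\end{proof}

We take this slice as $\{\eta=0\}=\{t=0\}$.

\subsection{The mean and oscillating variables}

Define a matrix $E(\eta)$ by $E'=\frac12G'G^{-1}E$ and $E(0)=G(0)^{1/2}$. Then $G=EE^T$, and $E^{-1}E'$ is symmetric. Capital indices refer to the frame $\partial_I=E^i_I\partial_i$, so a contravariant tensor $S$ has components $E^{-1}SE^{-T}$. For $\xi\ne0$ put
\[
\omega(\xi)=|E^T\xi|,\qquad\theta(\xi)=E^T\xi/\omega(\xi),\qquad\lambda(x,\xi)=(g^{ij}\xi_i\xi_j)^{1/2}.
\]
Let $h=g^{-1}-G$ and $\sigma_{IJ}=\int S_{IJ}dx$. The oscillating variables take values in the Euclidean space $\mathrm{Sym}_3\oplus\mathbb R$:
\[
\Phi=\Big(-\tfrac12h_{IJ},\ \psi-\int\psi\,dx\Big),\qquad\Pi=\Big(S_{IJ}-\sigma_{IJ},\ \pi-\int\pi\,dx\Big).
\]
Their tensor parts are written $\Phi_{IJ},\Pi_{IJ}$. We set ${\bf e}=(0,1)$ and $\{\sigma,(T,y)\}=(\sigma T+T\sigma,0)$.

Let $\bP(\xi)$ be the orthogonal projection onto $\{(T,y):\tr T=0,\ T\theta(\xi)=0\}$, and let $\bP(0)=0$. With $\Op(q)u=\sum_\xi q(x,\xi)\hat u(\xi)e^{i\xi\cdot x}$, the main unknowns are
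\begin{equation}\label{Z}
z=\Pi+\cH\Phi+i\Op(\lambda)\Phi,\qquad Z=a\,\bP z,\qquad\cF=a^2|\sigma|^2+\|Z\|_0^2 .
\end{equation}

\section{Norms and bootstrap assumptions}\label{sec:boots}

Define
\[
\fe_\psi=\|\partial\psi\|_s+\|\pi-p\|_s,\qquad\fe=\|h\|_{s+1}+\|S\|_s+\fe_\psi ,
\]
and let $D=C_0\nu^{-C_0}$. We assume that on an interval $[0,\eta_{Boot})$
\begin{equation}\label{Boots}
|G|+|G^{-1}|\le D,\qquad\fe\le\eps^{1-\beta}\big(a^{-1}+\sqrt\Lambda\big),\qquad\cH\ge\eps^{1+\beta}a^{-1}.
\end{equation}
The constants are chosen in the following order: $\beta$ small, $C_0$ large, $\alpha$ small, $c$ small. Since $d\lesssim\eps$, \eqref{hyp} gives $\eps\le2c$ and $\nu\ge\eps^{2\alpha}$. Hence each fixed expression $CD^C$ below is at most $\eps^{-\beta/2}$.

It follows that $C_G\la1$, $a\ge\frac12$, $|p|\lesssim1$ and $\fe\la\eps$. Also $\det G=1+O(\fe)$, because $\int dV=1$. We call $\{\sqrt\Lambda\,a\le D^{-1}\}$ the \emph{early region} and $\{\sqrt\Lambda\,a\ge D^{-1}\}$ the \emph{late region}. The early region may be empty.

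\section{Global existence estimates}\label{sec:global}

\subsection{Basic estimates and identities}

\begin{lemma}\label{lem:ell}
With all implied constants of the form $C_G$, and for $0\le r\le s$,
\begin{gather}
6\cH^2=2\Lambda a^2+p^2+O(\fe^2),\qquad\cH'+\cH^2=\tfrac23\Lambda a^2-\tfrac16p^2+O(\fe^2),\label{F0}\\
\|\tn\|_{r+2}\le C_G\big\||S|^2+\pi^2-p^2\big\|_r,\qquad
\tn=-2p\big(\omega^2+\tfrac32p^2\big)^{-1}\Pi\cdot{\bf e}+O_{s+2}(\fe^2),\label{n.est}\\
\|f\|_s\le C_G(\fe^2+|p|\fe),\qquad\|X\|_{s+2}\le C_G\big(\fe^2+|p|\fe+\cH\|\tn\|_{s+2}\big),\label{X.est}\\
\|(1-\bP)\Phi\|_{s+1}+\|(1-\bP)\Pi\|_s\le C_G(\fe^2+|p|\fe_\psi),\qquad\tr\sigma=O(\fe^2),\label{TT}\\
2\mathfrak m=p^2+|\sigma|^2+\|\Pi\|_0^2+\|\omega\Phi\|_0^2+O(\fe^3+|p|\fe^2).\label{F1}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{Ric} and an integration by parts,
\begin{equation}\label{intR}
\int R\,dV=-\int\big(\tfrac12g^{bc}\partial_bg_{ij}\partial_cg^{ij}+|\Gamma|^2\big)dV=O(\fe^2).
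\end{equation}
Integrating \eqref{con} gives $2\mathfrak m=p^2+O(\fe^2)$, the first part of \eqref{F0}. Equation \eqref{n.eq} now reads
\[
\big(\omega^2+\tfrac32p^2\big)\tn=-(|S|^2+\pi^2-p^2)+h^{bc}\partial_b\partial_c\tn+O_s(\fe)\,\tn+\text{const}.
\]
Since $\int\tn\,dV=0$, we have $\int\tn\,dx=O(\fe\|\tn\|_0)$. Inverting at nonzero frequencies and absorbing the small terms proves \eqref{n.est}. Integrating \eqref{n.eq} gives $\cH^2-\cH'=\frac12p^2+O(\fe^2)$, which completes \eqref{F0}. The definition of $f$ and \eqref{X.eq} give \eqref{X.est}.

By \eqref{con}, $\|R\|_s\le C_G(\fe^2+|p|\fe_\psi)$. By \eqref{Ric},
\[
\omega^2\Phi_{II}=R+O_{s-1}(\fe^2),\qquad\partial_I\Phi_{IJ}=\tfrac12\partial_J\Phi_{II}+O_s(\fe^2).
\]
Also $S_{II}=O_s(\fe^2)$ and $\partial_IS_{IJ}=p\,\partial_J\psi+O_{s-1}(\fe^2)$. Trace and divergence control the range of $1-\bP$ at nonzero frequencies, so \eqref{TT} follows.

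To leading order the Christoffel symbols are
\begin{equation}\label{Gamma}
\Gamma_{IKL}=\partial_K\Phi_{IL}+\partial_L\Phi_{IK}-\partial_I\Phi_{KL}.
\end{equation}
The cross terms in $\int\Gamma_{IKL}\Gamma_{IKL}\,dx$ integrate to squares of divergences. Thus \eqref{intR} equals $(2-3)\sum_{I,J}\|\omega\Phi_{IJ}\|_0^2+O(\fe^3+|p|\fe^2)$, and \eqref{F1} follows from \eqref{con}.
\end{proof}

We need a rudimentary calculus for symbols $q(x,\xi)$ that are homogeneous of degree one in $\xi$. Put
\[
c_q(\zeta)=\sup_{|\xi|=1}\big(|\hat q(\zeta,\xi)|+|\partial_\xi\hat q(\zeta,\xi)|\big),\qquad[q]_r=\|\langle\zeta\rangle^rc_q\|_{\ell^2}.
\]
By Sobolev embedding on the sphere, $[q]_r$ is controlled by the $H^r$ norms of up to three $\xi$-derivatives of $q$ on $|\xi|=1$. We have
\begin{equation}\label{calc}
\begin{aligned}
\|\Op(q)u\|_s&\lesssim[q]_s\|\partial u\|_s,&
\|(\Op(q)\Op(\tilde q)-\Op(q\tilde q))u\|_s&\lesssim[q]_s[\partial_x\tilde q]_s\|\partial u\|_s,\\
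\|[\bP,\Op(q)]u\|_s&\la[\partial_xq]_s\|u\|_s,&
\|[\Op(q),F(x)]u\|_s&\lesssim[q]_s\|\partial F\|_s\|u\|_s .
\end{aligned}
\end{equation}
Indeed, $\hat q(\zeta,\cdot)$ is Lipschitz with constant $c_q(\zeta)$, and $|\bP(\xi+\zeta)-\bP(\xi)||\xi|\la|\zeta|$. So in each case the Fourier coefficients on the left are dominated by the convolution of the sequences on the right. It remains to use that $H^s$ is an algebra.

Now consider the early region. There $\cH\lesssim1$ by \eqref{F0}, and \eqref{Z} gives
\begin{equation}\label{invert}
a\bP\Phi=\omega^{-1}\im Z+O_{s+1}(a\fe^2),\qquad a\bP\Pi=\re Z-\cH\omega^{-1}\im Z+O_s(a\fe^2).
\end{equation}
Hence \eqref{F1} becomes
\begin{equation}\label{F2}
6\cH^2=2\Lambda a^2+p^2+a^{-2}\cF+O\big(\fe^2(\fe+|p|+\cH)\big).
\end{equation}
So far, the last assumption in \eqref{Boots} has only been used for the sign of $\cH$. Together with \eqref{F0}, it yields
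\begin{equation}\label{rates}
\fe\la\eps/a\la\cH,\qquad|p|+\sqrt\Lambda\,a\la\cH,\qquad\|Z\|_s\la\eps,\qquad\|(\tn,X)\|_{s+2}+\|f\|_s\la\fe\cH .
\end{equation}
Therefore
\begin{equation}\label{Fried}
6\cH^2=\big(1+O(\eps/a)\big)\big(2\Lambda a^2+p^2+a^{-2}\cF\big).
\end{equation}
In the late region $\fe\la\eps\sqrt\Lambda$. So by \eqref{F0}, the identity \eqref{Fried} holds there with $\cF$ replaced by $\eps^2$. In both regions,
\begin{equation}\label{H.low}
\cH\gtrsim|p|+\sqrt\Lambda\,a,\qquad\cH\,d\eta=da/a .
\end{equation}

\subsection{The equations for $Z$ and $\sigma$}

In this subsection and the next two we work in the early region. An \emph{oscillatory form} is an expression $\re\sum_\xi\mathfrak c(E,\xi)[\hat Z(\xi),\hat Z(-\xi)]$, where $\mathfrak c$ is complex bilinear and $|\mathfrak c|+|\partial_E\mathfrak c|\la|\xi|^{2s}$. Define
\begin{gather*}
q=n\lambda+X^i\xi_i-\omega,\qquad\lambda_1=-\omega\,\Phi_{IJ}\theta_I\theta_J,\qquad T_{IJ}=\sum_\xi\theta_I\theta_J|\hat Z(\xi)|^2,\\
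\mathcal Q_{IJ}=-2\Pi_{IL}\Pi_{JL}+\Gamma_{IKL}\Gamma_{JKL}+\partial_I\psi\partial_J\psi,\\
\mathcal N=(\mathcal Q,0)+[\omega,\Op(\lambda_1)]\Phi-i\Op(\omega\,\Pi_{IJ}\theta_I\theta_J)\Phi,
\end{gather*}
with $\Gamma_{IKL}$ as in \eqref{Gamma}. The symbol $q$ is real and scalar, $[q]_{s+1}\la\fe$, and $[q-\lambda_1]_{s+1}\la\fe\cH$.

\begin{lemma}\label{lem:Z}
We have $E^{-1}E'=-\sigma+O(\fe^2\cH)$ and
\begin{align}
\bP Z'&=i\omega Z+\frac{\omega'}{2\omega}Z+\mathcal BZ
+\bP\big(i\Op(q)Z+\tfrac12\sigma_{IJ}\theta_I\theta_J\bar Z-\{\sigma,\bar Z\}+a\mathcal N\big)+O_s(\eps^2\cH/a),\label{Z.fine}\\
Z'&=i\omega Z+i\Op(q)Z+O_s(\eps\cH),\label{Z.coarse}\\
(a^2\sigma_{IJ})'&=\tfrac12T_{IJ}+\text{oscillatory form}+O(a\eps\cH)\,\delta_{IJ}+O(\eps^2\cH).\label{sigma.eq}
\end{align}
The real linear operator $\mathcal B$ acts separately on each pair of frequencies $\pm\xi$, with norm at most $\mathfrak b=CD^{1/2}\Lambda a^2+C_Gp^2$. Also $|\sigma'|\la\eps\cH/a$.
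\end{lemma}
\begin{proof}
The formula for $E'$ is the average of \eqref{g.eq}. It shows that passing to frame components adds $\{\sigma,\cdot\}$ to the time derivative of a contravariant tensor, up to an acceptable error. Note that
\[
\{\sigma,\sigma+\Pi\}-2(\sigma+\Pi)^2=-\{\sigma,\Pi\}-2\Pi^2
\]
for the tensor parts. Thus \eqref{S.eq}, \eqref{Ric} and \eqref{rates} give
\begin{equation}\label{S.frame}
S_{IJ}'+2\cH S_{IJ}=\big(X^i\partial_i\Pi+n\Delta\Phi-\{\sigma,\Pi\}\big)_{IJ}+\mathcal Q_{IJ}+\partial_I\partial_Jn+f\delta_{IJ}+O_s(\fe^2\cH).
\end{equation}
Let $Y$ denote any term $(\partial_IV_J+\partial_JV_I+V_0\delta_{IJ},0)$, so that $\bP Y=0$. Up to functions of $\eta$ alone,
\begin{align*}
\Phi'&=X^i\partial_i\Phi+n\Pi+\{\sigma,\Phi\}+p\tn{\bf e}+Y+O_{s+1}(\fe^2\cH),\\
\Pi'+2\cH\Pi&=X^i\partial_i\Pi+n\Delta\Phi-\{\sigma,\Pi\}-3\cH p\tn{\bf e}+(\mathcal Q,0)+Y+O_s(\fe^2\cH).
\end{align*}
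In the first line $Y=O_{s+1}(\fe\cH)$.

Put $L=\Op(\lambda)$, and note that $[\lambda-\omega-\lambda_1]_{s+1}\la\fe^2$. By \eqref{calc}, $[L,n]\Pi$ and $[L,X^i\partial_i]\Phi$ are $O_s(\fe^2\cH)$. Using $\Delta=-\Op(\lambda^2)$ and $\lambda'=(g^{ij})'\xi_i\xi_j/2\lambda$, we also get
\begin{align*}
(L^2+\Delta)\Phi&=[\omega,\Op(\lambda_1)]\Phi+O_s(\fe^3),\\
L'\Phi&=\omega'\Phi-\Op(\omega\,\Pi_{IJ}\theta_I\theta_J)\Phi+O_s(\fe^2\cH).
\end{align*}
Moreover $\Delta\Phi+iL\Pi=iLz-i\cH L\Phi+(L^2+\Delta)\Phi$. Combining these identities, up to functions of $\eta$,
\begin{align*}
z'+\cH z={}&i\omega z+i\Op(q)z+i\omega'\Phi-\{\sigma,\Pi-i\omega\Phi\}+\mathcal N+Y\\
&+(\cH'+\cH^2)\Phi+(i\omega-2\cH)p\tn{\bf e}+O_s(\fe^2\cH).
\end{align*}

We apply $a\bP$. By \eqref{TT}, $(1-\bP)z=O_s(\fe\cH)$. Since $\bP\bP'\bP=0$, we get $\bP Z'=\bP(az)'+O_s(a\fe^2\cH)$. Likewise
\[
\bP\Op(q)(1-\bP)z=[\bP,\Op(q)](1-\bP)z=O_s(\fe^2\cH).
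\]
In the terms containing $\omega'$ and $\sigma$ we use
\begin{equation}\label{subst}
a\Pi=\re Z+O_s(\eps\cH),\qquad a\omega\Phi=\im Z+O_s(\eps\cH),\qquad\frac{\omega'}\omega=-\sigma_{IJ}\theta_I\theta_J+O(\fe^2\cH).
\end{equation}
In the last two explicit terms we use \eqref{F0}, \eqref{n.est} and \eqref{invert}. This gives \eqref{Z.fine} with
\[
\mathcal BZ=\big(\tfrac23\Lambda a^2-\tfrac16p^2\big)\omega^{-1}\im Z
-\frac{2p^2(i\omega-2\cH)}{\omega^2+\frac32p^2}\big[(\re Z-\cH\omega^{-1}\im Z)\cdot{\bf e}\big]{\bf e}.
\]
The bound on $\mathcal B$ follows from $\omega\ge D^{-1/2}$. Equation \eqref{Z.coarse} follows from $(1-\bP)Z'=\bP'Z$, \eqref{calc} and \eqref{rates}.

Finally, average \eqref{S.frame}. By \eqref{TT}, the quadratic terms that contain a divergence of $\Phi$ after integration by parts are $O(\fe^2\cH)$. This includes $\int h^{bc}\partial_b\partial_c\Phi\,dx$. Apart from $\delta_{IJ}\int f\,dx$, what remains is
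\[
\int\big[-2(\Pi_{IL}\Pi_{JL}-\partial_K\Phi_{IL}\partial_K\Phi_{JL})+\partial_I\Phi\cdot\partial_J\Phi\big]dx .
\]
By \eqref{subst}, $a^2$ times this integral equals
\[
-2\re\int Z_{IL}Z_{JL}\,dx+\tfrac12T_{IJ}-\tfrac12\re\sum_\xi\theta_I\theta_J\hat Z(\xi)\cdot\hat Z(-\xi)+O(\eps^2\cH).
\]
This proves \eqref{sigma.eq}, and with it the bound on $\sigma'$.
\end{proof}

\subsection{Averaging of the cubic terms}

Call a function of $\eta$ \emph{negligible} if its integral over every subinterval of the early region is $O(\eps^{2+1/16})$. We write $\equiv$ for equality up to negligible functions. Put $\mu=(\eps/a)^{1/4}$. By \eqref{H.low}, any $O(\eps^2\mu^{1/4}\cH)$ is negligible.

Let $Z^+=Z$ and $Z^-=\bar Z$. For nonzero frequencies with $\xi_1+\xi_2+\xi_3=0$ and signs $\pm_j$, put
\[
\rho=\max_j|\xi_j|,\qquad\tau_j=\pm_j\omega(\xi_j),\qquad u_j=\pm_j\theta(\xi_j),\qquad\Omega=\tau_1+\tau_2+\tau_3 .
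\]
From $\sum_j\tau_ju_j=0$ we get $\tau_1\tau_2|u_1-u_2|^2=\Omega\,(\tau_1+\tau_2-\tau_3)$. Also $|\tau_3|\le|\tau_1|+|\tau_2|$. By symmetry, for lattice frequencies,
\begin{equation}\label{angle}
|u_i-u_j|^2\la|\Omega|\qquad\text{for all }i,j .
\end{equation}

A smooth function $\ft(E,\xi_1,\xi_2,\xi_3)$ has \emph{order $r$} if, for $\rho\ge1$,
\begin{itemize}
\item $|\ft|+|\partial_E\ft|\la\rho^r$;
\item wherever $|\xi_j|\le\rho/2$, its first frequency derivatives with $\xi_j$ held fixed are $\la\rho^{r-1}$.
\end{itemize}
Orders add under multiplication. Let $m(E,\xi)$ be homogeneous of degree $r\ge0$ in $\xi$, with derivatives up to order three $\la1$ on $|\xi|=1$. Then $m(\xi_j)$ has order $r$. If $r\ge1$, the mean value theorem shows that
\begin{equation}\label{quot}
\frac{m(\xi_1+\xi_2)-m(\xi_2)}{\omega(\xi_1)}\quad\text{has order }r-1 .
\end{equation}
We call $\ft$ \emph{null} if it is a finite sum of functions of order $2s$, each multiplied by a component of some $u_i-u_j$.

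\begin{lemma}\label{lem:avg}
\emph{(i)} A component of $\sigma$ times an oscillatory form is negligible.

\emph{(ii)} If $\ft$ is null, with values in trilinear forms, then the following sum is negligible:
\[
\mathcal T=a^{-1}\sum_{\xi_1+\xi_2+\xi_3=0}\ft\big[\widehat{Z^{\pm_1}}(\xi_1),\widehat{Z^{\pm_2}}(\xi_2),\widehat{Z^{\pm_3}}(\xi_3)\big].
\]
\end{lemma}
\begin{proof}
(i) Replace $\mathfrak c$ by $\mathfrak c/2i\omega$. The resulting product is $O(\eps^3)$. We have $Z'-i\omega Z=O_{s-1}(\eps\cH)$, $|E'|\la\cH$ and $|\sigma'|\la\eps\cH/a$. So its derivative is the original product plus $O(\eps^3\cH/a)$.

(ii) Split the sum according to which frequency is smallest, breaking ties by the index. After relabeling, consider the part where this is $\xi_1$, and let ${\bf 1}$ be its indicator function. Set
\[
\chi=\frac1{1+\mu|\xi_1|},\qquad b=\frac{{\bf 1}\,\chi\,\ft}{\mu+i\Omega},
\]
and extend $b$ by zero when a frequency vanishes. Let $B$ be defined like $\mathcal T$, with $b$ in place of $\ft$.

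In a sum over frequencies that add up to zero, the two largest are comparable. Also $\sum|\xi|^{1/4}|\hat u(\xi)|\lesssim\|u\|_s$. Hence a trilinear sum with kernel bounded by ${\bf 1}\rho^{2s}|\xi_1|^{1/4}$ is controlled by the product of the three $H^s$ norms. In particular $|B|\la\eps^2\mu^3$. It suffices to show that $B'$ equals our part of $\mathcal T$ up to $O(\eps^2\mu^{1/4}\cH)$.

We will use that
\begin{equation}\label{b.bound}
|\xi_1||b|\la\mu^{-2}\rho^{2s}\quad\text{always},\qquad\rho|b|\la\mu^{-2}\rho^{2s}\quad\text{if }\pm_2=\pm_3 .
\end{equation}
The second bound holds because $\rho\la|\Omega|+|\xi_1|$ in that case. We now differentiate $B$ by means of \eqref{Z.coarse}.

\emph{The terms $\pm i\omega Z^\pm$.} They give the kernel $i\Omega b={\bf 1}\ft-{\bf 1}(1-\chi)\ft-\mu b$. Here $1-\chi\le(\mu|\xi_1|)^{1/4}$. By \eqref{angle},
\[
\mu|b|\la\rho^{2s}\frac{\mu|\Omega|^{1/2}}{\mu+|\Omega|}\le\rho^{2s}\mu^{1/2}.
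\]
The error is therefore $\la\eps^3a^{-1}\mu^{1/4}\la\eps^2\mu^{1/4}\cH$.

\emph{The derivative of $a^{-1}b$ and the remainder in \eqref{Z.coarse}.} For either choice of signs, $|\Omega'|\la\cH(|\Omega|+|\xi_1|)$. Thus $|(a^{-1}b)'|\la a^{-1}\cH\mu^{-3}\rho^{2s}$. Both contributions are $\la\eps^3a^{-1}\cH\mu^{-3}=\eps^2\mu\cH$.

\emph{The quasilinear terms.} They form a sum over $\zeta+\xi_1+\xi_2+\xi_3=0$ with kernel
\[
i\sum_{j=1}^3\pm_j\,b(\dots,\xi_j+\zeta,\dots)\,\hat q(\zeta,\pm_j\xi_j).
\]
Let $\rho_*$ be the length of the largest of the four frequencies. We claim that this kernel is $\la\mu^{-3}\langle\zeta\rangle c_q(\zeta)\rho_*^{2s}$. The sum is then $\la a^{-1}\mu^{-3}[q]_{s+1}\eps^3\la\eps^2\mu\cH$, which finishes the proof.

Since $|\hat q(\zeta,\pm\xi_j)|\le c_q(\zeta)(|\xi_j+\zeta|+|\zeta|)$, \eqref{b.bound} takes care of $j=1$. It also covers $j=2,3$ when $\pm_2=\pm_3$. Otherwise, say $\pm_2=+$ and $\pm_3=-$. Write $b(\xi)$ for $b(\xi_1,\xi,-\xi_1-\xi)$. The terms $j=2,3$ add up to $i$ times
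\[
\big[b(\xi_2+\zeta)-b(\xi_2)\big]\hat q(\zeta,\xi_2)+b(\xi_2)\big[\hat q(\zeta,\xi_2)-\hat q(\zeta,\xi_2+\zeta+\xi_1)\big].
\]
The second bracket is at most $c_q(\zeta)(|\zeta|+|\xi_1|)$, and \eqref{b.bound} applies. It also applies to the first term, unless $|\xi_2|\ge8|\xi_1|$ and $|\xi_2|\ge2|\zeta|$. In that case, along the segment from $\xi_2$ to $\xi_2+\zeta$, we have ${\bf 1}=1$ and
\[
|\partial_\xi\Omega|=|\partial_\xi\omega(\xi)-\partial_\xi\omega(\xi+\xi_1)|\la|\xi_1|/|\xi_2| .
\]
Hence $|\partial_\xi b|\la\mu^{-3}|\xi_2|^{2s-1}$ on the segment, and the claim follows.
\end{proof}

\subsection{Estimates in the early region}

\begin{proposition}\label{prop:action}
Let $m(E,\xi)$ be smooth, real, even, and homogeneous of degree $0$ or $2s$ in $\xi$, with derivatives up to order three $\la1$ on $|\xi|=1$. Then $\cE_m=\langle mZ,Z\rangle$ and $\cF$ satisfy
\begin{align}
\cE_m'&\equiv\sum_\xi\frac{(m\omega)'}{\omega}|\hat Z(\xi)|^2+2\re\langle\mathcal BZ,mZ\rangle,\label{Em}\\
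\cF'&\equiv-2\cH a^2|\sigma|^2+2\re\langle\mathcal BZ,Z\rangle.\label{F.mon}
\end{align}
Moreover, $|G-\mathrm{Id}|\la\eps^{1/2}$ as long as $|p|\ge\eps^{1/2}$, and
\begin{equation}\label{b.int}
\int_{\eta_1}^{\eta_2}\mathfrak b\,d\eta\lesssim|p(\eta_1)|^{1/2}+D^{1/2}\sqrt\Lambda\,a(\eta_2)\lesssim1 .
\end{equation}
\end{proposition}
\begin{proof}
Insert \eqref{Z.fine} into $\cE_m'=\langle m'Z,Z\rangle+2\re\langle\bP Z',mZ\rangle$. The term $i\omega Z$ drops out and the remainder is negligible. The terms with $\sigma\bar Z$ are covered by Lemma \ref{lem:avg}(i).

Since $q$ is real, writing $\xi_+=\xi+\zeta$,
\[
2\re\langle i\Op(q)Z,mZ\rangle=i\sum_{\xi,\zeta}\big[m(\xi_+)\hat q(\zeta,\xi)-m(\xi)\hat q(\zeta,\xi_+)\big]\hat Z(\xi)\cdot\overline{\hat Z(\xi_+)} .
\]
The bracket is $\la|\zeta|c_q(\zeta)(|\xi|+|\xi_+|)^{2s}$. We may therefore replace $q$ by $\lambda_1$ at a negligible cost. By \eqref{subst}, we may then replace, both here and in $\langle a\mathcal N,mZ\rangle$,
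\[
\Pi\ \text{ by }\ \frac1{2a}\sum_\pm Z^\pm,\qquad\partial_K\Phi\ \text{ by }\ \frac1{2a}\sum_\pm\pm\theta_KZ^\pm,\qquad\Phi\ \text{ by }\ \frac{\im Z}{a\omega}.
\]
All tensor factors are now exactly transverse. So a contraction of $\theta(\xi_i)$ with a tensor at frequency $\xi_j$ is, up to sign, a contraction with $u_i-u_j$. We check that each remaining term is null.
\begin{itemize}
\item By transversality, the bracket above equals
$-\hat\Phi_{IJ}(\zeta)\theta_I(\xi)\theta_J(\xi_+)\big[(m\omega)(\xi_+)-(m\omega)(\xi)\big]$.
It contains such a contraction, and has the right order by \eqref{quot}.
\item The last two terms of $\mathcal N$ contain the contraction of $\theta(\xi_2)$ with $\hat\Phi(\xi_1)$ or $\hat\Pi(\xi_1)$. The commutator has the right order by \eqref{quot} with $m=\omega$.
\item The part $-2(\Pi_{IL}\Pi_{JL}-\partial_K\Phi_{IL}\partial_K\Phi_{JL})$ of $\mathcal Q_{IJ}$ carries the factor $1-u_1\cdot u_2=\frac12|u_1-u_2|^2$.
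\item The rest of $\mathcal Q_{IJ}$ consists of $2\partial_K\Phi_{IL}\partial_L\Phi_{JK}$ and of terms with a derivative $\partial_I$ or $\partial_J$. In the first, $\partial_K$ is contracted with the other factor. In the others, $\partial_I$ or $\partial_J$ is contracted with $\bar Z_{IJ}$.
\end{itemize}
Lemma \ref{lem:avg}(ii) now gives \eqref{Em}.

For $m=1$, the sum in \eqref{Em} is $\equiv-\sigma_{IJ}T_{IJ}$. On the other hand, \eqref{sigma.eq}, $\tr\sigma=O(\fe^2)$ and Lemma \ref{lem:avg}(i) give
\[
(a^2|\sigma|^2)'\equiv-2\cH a^2|\sigma|^2+\sigma_{IJ}T_{IJ}.
\]
Adding the two proves \eqref{F.mon}.

By \eqref{H.low}, $\int_0^\eta(\eps/a)\,d\eta\lesssim\eps a/|P|=\eps/(a|p|)$. Since $|G'|\la\eps/a$, the claim on $G$ follows. Thus $C_G|p|\lesssim|p|^{1/2}$, whether or not $|p|\ge\eps^{1/2}$. So $\mathfrak b\,d\eta\lesssim(|p|^{1/2}+D^{1/2}\sqrt\Lambda\,a)\,da/a$, which gives \eqref{b.int}.
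\end{proof}

\begin{proposition}\label{prop:early}
In the early region, with $C_1$ independent of $C_0$,
\[
|G|+|G^{-1}|\le C_1\nu^{-C_1},\qquad\fe\lesssim D^C\eps/a,\qquad\cH\gtrsim\nu^3\eps/a .
\]
\end{proposition}
\begin{proof}
For $\beta$ and $\eps$ small, negligible terms have integrals at most $\eps^{2+1/20}$. Suppose that $m\ge0$ and that $m\omega$ does not depend on $\eta$. Then \eqref{Em}, \eqref{b.int} and Gronwall's inequality give
\[
\cE_m(\eta_2)\lesssim\cE_m(\eta_1)+\eps^{2+1/20}
\]
for $\eta_1,\eta_2$ in either order. Take $m=|\xi|^{2s+1}/\omega$, and argue in the same way, forward in time, with \eqref{F.mon}. We obtain
\begin{equation}\label{upper}
\|Z\|_s\le C_G\eps,\qquad\cF\lesssim\eps^2 .
\end{equation}
The scalar part of \eqref{invert} now bounds $\fe_\psi$. Its tensor part and \eqref{TT} then give $\fe\le C_G\eps/a+O(\fe^2)$. This proves the estimate for $\fe$. For the other two we distinguish two cases.

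\emph{Case $d\ge\nu\eps/2$.} For a unit vector $v$ let $m_v=(v\cdot\xi)^2/(|\xi|\omega)$. By Lemma \ref{lem:slice} and \eqref{invert}, $d\lesssim\cE_{m_v}(0)^{1/2}+\eps^2$. Since $\nu\ge\eps^{2\alpha}$, it follows that
\begin{equation}\label{lower}
\cE_{m_v}(\eta)\gtrsim\nu^2\eps^2\qquad\text{for all }\eta\text{ and }v.
\end{equation}
If $v$ is a top eigenvector of $G(\eta)$, then $m_v\le|G|^{-1/2}$. Hence $\nu^2\eps^2|G|^{1/2}\lesssim\cF\lesssim\eps^2$. As $\det G\approx1$, we conclude that $|G|\lesssim\nu^{-4}$, $|G^{-1}|\lesssim\nu^{-8}$ and $\cF\gtrsim\nu^2\eps^2$.

\emph{Case $\eps_*\ge\nu\eps/2$.} Let $\ell(a)=|P|/a+\sqrt\Lambda\,a^2$. Then $\ell\gtrsim\ell_0:=\sqrt\Lambda+\Lambda^{1/6}|P|^{2/3}$. By \eqref{threshold2} and $|P-\varphi_0|\lesssim\eps$, we have $\nu\eps\lesssim\ell_0+\ell_0^{1/3}\eps^{2/3}$. So $\ell_0\gtrsim\nu^3\eps$.

By \eqref{Fried} and \eqref{upper}, $|\sigma|\lesssim\cH\min\{1,\eps/\ell\}$. The function $\ell$ is comparable to a decreasing power of $a$ followed by an increasing one. Therefore
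\[
\int|E^{-1}E'|\,d\eta\lesssim1+\int_{1/2}^\infty\min\Big\{1,\frac\eps{\ell(a)}\Big\}\frac{da}a\lesssim1+\log\frac1\nu ,
\]
which bounds $G$ and $G^{-1}$.

In both cases
\begin{equation}\label{source}
2\Lambda a^4+P^2a^{-2}+\cF\gtrsim\nu^6\eps^2 ,
\end{equation}
and \eqref{Fried} gives the lower bound on $\cH$.
\end{proof}

We fix $C_0=4C_1$, with $C_1\ge3$.

\subsection{Estimates in the late region}

\begin{proposition}\label{prop:late}
In the late region, $G$ varies by $O(\eps)$, $\fe\lesssim D^C\eps\sqrt\Lambda$, and $\cH\gtrsim D^{-1}$. The region has length $\lesssim D$ in $\eta$.
\end{proposition}
\begin{proof}
The last two claims follow from \eqref{H.low}. In coordinate components, let $\tilde\Phi=(-\frac12h^{ij},\psi)$ and $\tilde\Pi=(S^{ij},\pi-p)$. By Lemmas \ref{lem:red} and \ref{lem:ell},
\begin{equation}\label{wave}
\tilde\Phi'=X^i\partial_i\tilde\Phi+n\tilde\Pi+F_1,\qquad
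\tilde\Pi'+2\cH\tilde\Pi=X^i\partial_i\tilde\Pi+n\Delta\tilde\Phi+F_2,
\end{equation}
where $\|\partial F_1\|_s+\|F_2\|_s\le C_G(\fe^2+|p|\fe+\cH\|\tn\|_{s+2})$. Define
\[
\cK=\sum_{|\iota|\le s}\int|\partial^\iota\tilde\Pi|^2dx,\qquad
\cE=\cK+\sum_{|\iota|\le s}\int g^{bc}\,\partial_b\partial^\iota\tilde\Phi\cdot\partial_c\partial^\iota\tilde\Phi\,dx .
\]
The energy $\cE$ is comparable to $\fe^2$ up to a factor $C_G$. The usual energy estimate for \eqref{wave} gives
\[
\cE'+4\cH\cK\le C_G\fe\big(\fe^2+|p|\fe+\cH\|\tn\|_{s+2}\big).
\]
By \eqref{n.est}, $\|\tn\|_{s+2}\le C_G(\cK+|p|\cK^{1/2})$. With Young's inequality,
\begin{equation}\label{late.en}
\cE'+2\cH\cK\le C_G\big(\fe+|p|+\cH p^2\big)\cE .
\end{equation}
Note that $\int\cH p^2d\eta\lesssim1$. Integrating \eqref{late.en} and using \eqref{Boots} gives $\int\cH\cK\,d\eta\la\eps^2$. Adding the contribution of the early region, where $\|\tn\|_{s+2}\la\eps/a$, we find
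\begin{equation}\label{lapse.int}
\int_0^{\eta_{Boot}}\cH\|\tn\|_{s+2}\,d\eta\la\eps .
\end{equation}
Averaging \eqref{g.eq} gives, in both regions,
\begin{equation}\label{means}
|G'|+\Big|\Big(\int\psi\,dx\Big)'-p\Big|\le C_G\fe\big(1+\cH\|\tn\|_{s+2}\big).
\end{equation}
So $G$ varies by $O(\eps)$ in the late region.

Let $\eta_1$ be the start of the late region. If $|p(\eta_1)|\le\eps^{1/2}$, the coefficient in \eqref{late.en} has integral $O(\eps^{1/2})$. Otherwise $G$ is close to the identity by Proposition \ref{prop:action} or Lemma \ref{lem:slice}, so $C_G\lesssim1$. In that case
\[
\int_{\eta_1}|p|\,d\eta\lesssim\int_{a(\eta_1)}^\infty\min\Big\{1,D\frac{a(\eta_1)^3}{a^3}\Big\}\frac{da}a\lesssim1+\log D .
\]
In either case $\cE\lesssim D^C\cE(\eta_1)$. Finally, $\fe(\eta_1)\lesssim D^C\eps/a(\eta_1)\le D^{C+1}\eps\sqrt\Lambda$.
\end{proof}

\subsection{Closing the bootstrap argument}

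\begin{proposition}\label{prop:global}
The solution exists in the gauge \eqref{gauge} on a finite interval $[0,\eta_\infty)$, on which $a,t\to\infty$ and \eqref{main.est} holds. It is future causally geodesically complete.
\end{proposition}
\begin{proof}
The first two inequalities in \eqref{Boots} hold strictly at $\eta=0$, by Lemma \ref{lem:slice}. So does the third. If $\eta=0$ is in the late region, this follows from \eqref{F0} and $\cH(0)>0$. Otherwise, \eqref{source} at $\eta=0$ is a statement about the data alone, and \eqref{F2} gives $\cH(0)\gtrsim\nu^3\eps$.

Propositions \ref{prop:early} and \ref{prop:late} strictly improve \eqref{Boots}. Since $a'\ge\eps^{1+\beta}$, the continuation criterion of Appendix \ref{app} shows that the solution exists until $a\to\infty$. This happens at a finite $\eta_\infty$, by Proposition \ref{prop:late}. By \eqref{F0}, $t=\int da/\cH\to\infty$.

Write the velocity of a future directed causal geodesic as $\mathsf E\,(e_0+a^{-1}v)$, with $v$ tangent to the slices and $|v|_g\le1$. The geodesic equation gives
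\[
\frac{d\log\mathsf E}{d\eta}=-n\big(\cH|v|_g^2+S_{ij}v^iv^j\big)-v^i\partial_in\le C_G\fe .
\]
So $\mathsf E$ is bounded, and the affine length $\int n\,dt/\mathsf E$ is infinite.
\end{proof}

\section{Asymptotic behavior of solutions at infinity}\label{sec:asym}

\subsection{Convergence of the metric and the scalar field}

\begin{proposition}\label{prop:limits}
The development has limits in $H^{N-2}$, and $g^\infty,\psi^\infty\in H^N$.
\end{proposition}
\begin{proof}
In this proof the constants may depend on the solution, so that $\cH\approx a$. Let $\mathsf k^2$ be defined like $\cK$, with $s-1$ in place of $s$. The second equation in \eqref{wave}, viewed as a transport equation, gives
\[
\mathsf k'+2\cH\mathsf k\lesssim1+\cH\|\tn\|_{s+2}(\mathsf k+|p|).
\]
By \eqref{lapse.int} and Gronwall's inequality, $a^2\mathsf k\lesssim1+\int a^2d\eta\lesssim a$. Since $H^{s-1}\cdot H^{s-1}\subset H^{s-2}$, \eqref{n.est} gives $\|\tn\|_s\lesssim a^{-2}$. Then \eqref{X.eq} gives $\|X\|_s\lesssim a^{-1}$, and \eqref{g.eq} gives $\|(g',\psi')\|_{s-1}\lesssim a^{-1}$.

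Thus $g$ and $\psi$ converge in $H^{s-1}$ at the rate $a^{-2}$. Their limits $g(\eta_\infty)$ and $\psi^\infty$ lie in $H^{s+1}$, by \eqref{main.est}. By \eqref{F0}, $\cH/a=H_\infty+O(a^{-2})$. So $e^{-H_\infty t}a$ converges at the same rate to a number $a^\infty>0$, with
\begin{equation}\label{a.infty}
\log a^\infty=\log a(0)+\int_{a(0)}^\infty\Big(1-\frac{H_\infty a}{\cH}\Big)\frac{da}a .
\end{equation}
This bounds \eqref{asym}, with $g^\infty=(a^\infty)^2g(\eta_\infty)$.
\end{proof}

\subsection{Below the threshold}

\begin{proposition}\label{prop:stab}
If $\eps\le c\,\eps_*$, then \eqref{stab} holds.
\end{proposition}
\begin{proof}
Here $\nu=1$, so $C_G\lesssim1$. View $y=a\cH$ as a function of $a$, and put
\[
y_F=\Big(\frac{\Lambda a^4}3+\frac{\varphi_0^2}{6a^2}\Big)^{1/2},\qquad r=\frac{\eps(1+\sqrt\Lambda\,a)}{y_F}.
\]
By \eqref{threshold2}, $\sup_{a\ge1/2}r+\int_{1/2}^\infty r\,da/a\lesssim\eps/\eps_*$. By \eqref{F0} and \eqref{main.est}, $|y-y_F|\lesssim r\,y_F$. Hence $y\approx y_F$, and $\int\fe\,d\eta\lesssim\int r\,da/a$.

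Now \eqref{means}, \eqref{lapse.int} and \eqref{main.est} show that $g(\eta_\infty)-\delta$ and $\psi^\infty-\int p\,d\eta$ have $H^N$ norm $\lesssim\eps/\eps_*$. With respect to $da/a$, the integrands of \eqref{a.infty} and of $\int p\,d\eta$ are $1-H_\infty a^2/y$ and $P/(ay)$. Since $H_\infty a^2+|\varphi_0|/a\lesssim y_F$, both differ from their background values by $\lesssim r$. The lower limits of integration differ by $\lesssim\eps$. This proves \eqref{stab}.
\end{proof}

\subsection{Above the threshold}\label{subsec:above}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Constants may now depend on $\kappa$. The first case in the proof of Proposition \ref{prop:early} applies with $\kappa$ in place of $\nu$. So $C_G\lesssim1$, and in the early region $\cF\approx\eps^2$ and $\cE_{m_v}\gtrsim\eps^2$.

\emph{The size of $g^\infty$.} Put $a_2=(\eps/\sqrt\Lambda)^{1/2}\gtrsim1$ and $x=a/a_2$. By \eqref{Fried},
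\begin{equation}\label{ratio}
\Big(\frac{\cH}{H_\infty a}\Big)^2=\big(1+O(\eps/a)\big)\Big(1+\frac{\cF}{2\eps^2x^4}+\frac{P^2\sqrt\Lambda}{2\eps^3x^6}\Big),
\end{equation}
where $\cF$ is read as $\eps^2$ in the late region. By \eqref{threshold2}, $P^2\sqrt\Lambda/\eps^3\lesssim\eps_*/\eps\lesssim1$. Thus
\begin{equation}\label{dom}
\frac{H_\infty a}{\cH}\lesssim x^2,\qquad\text{and}\qquad\Big|1-\frac{H_\infty a}{\cH}\Big|\lesssim x^{-1}\quad\text{for }x\ge1 .
\end{equation}
By \eqref{a.infty}, $a^\infty\approx a_2$. This proves the first claim.

\emph{The function $W$.} From now on $o(\cdot)$ refers to the limit in \eqref{formula}. Let
\[
a_1=\max\{a(0),|P|/\eps\},\qquad a_3=(\eps/\Lambda)^{1/2}.
\]
Then $a_2/a_1\to\infty$ and $a_3/a_2\to\infty$. The range $[a_1,a_3]$ lies in the early region, and on it $\int\mathfrak b\,d\eta\lesssim\eps^{1/2}$ by \eqref{b.int}. Define
\begin{equation}\label{actions}
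\mathcal I_\xi=\frac{|\hat Z(\xi)|^2}{\omega(\xi)}\bigg|_{a=a_1},\qquad\tilde T_{IJ}(E)=\sum_\xi\mathcal I_\xi\,\omega\,\theta_I\theta_J .
\end{equation}
Given a time in this range, apply \eqref{Em} with $m\omega$ equal to $\omega$ or $\omega\theta_I\theta_J$, frozen at that time. We get
\begin{equation}\label{frozen}
\|Z\|_0^2=W(G)+o(\eps^2),\qquad T=\tilde T(E)+o(\eps^2)\qquad\text{on }[a_1,a_3].
\end{equation}

The geodesics in the space of positive matrices of fixed determinant are $r\mapsto Ee^{rB}E^T$, with $B$ symmetric and traceless. At $r=0$, direct differentiation and the Cauchy--Schwarz inequality give
\[
\frac{dW}{dr}=\frac12B_{IJ}\tilde T_{IJ},\qquad\frac{d^2W}{dr^2}\ge\frac14\sum_\xi\mathcal I_\xi\,\omega\,|B\theta|^2 .
\]
By \eqref{lower}, the last sum is $\gtrsim\eps^2|B|^2$ on bounded sets, and $W(G)\gtrsim\eps^2|G|^{1/2}$. So $W/\eps^2$ is proper, and uniformly convex on bounded sets. In particular $G_*$ exists, is unique and bounded, and $W_*:=W(G_*)\approx\eps^2$.

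\emph{Convergence to $G_*$.} On $[a_1,\sqrt{a_1a_2}]$ we have $a\cH\approx\eps$. By \eqref{F.mon}, $\int a^2|\sigma|^2\,da/a\lesssim\eps^2$. So this range contains an interval of length one in $\log a$ on which the integral is $o(\eps^2)$. On that interval $E$ varies by $o(1)$.

Choose times $\eta_-$ and $\eta_+$ in its first and last thirds at which $a|\sigma|=o(\eps)$. Then $\eta_+-\eta_-\approx a/\eps$. Integrate the traceless part of \eqref{sigma.eq} between them. The left side gives $o(a\eps)$. The oscillatory form, integrated by parts as in Lemma \ref{lem:avg}(i), and the remainder give $O(\eps^2)$. Hence the traceless part of $\tilde T$ is $o(\eps^2)$.

By convexity and $\det G=1+o(1)$, at $\eta_+$ we have
\begin{equation}\label{final}
G=G_*+o(1),\qquad\cF=W_*+o(\eps^2).
\end{equation}
At later times up to $a_3$, \eqref{frozen} and \eqref{F.mon} give
\[
W_*-o(\eps^2)\le W(G)\le\cF+o(\eps^2)\le W_*+o(\eps^2).
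\]
So \eqref{final} persists until $a_3$. Afterwards $\int\fe\,d\eta\lesssim\eps/(\sqrt\Lambda\,a_3^2)+\eps/a_3=o(1)$. By \eqref{means} and \eqref{main.est}, $g(\eta_\infty)=G_*^{-1}+o(1)$ in $H^N$.

\emph{The scale.} Let $w=W_*/2\eps^2$. By \eqref{a.infty}, \eqref{ratio}, \eqref{final} and the domination \eqref{dom},
\[
\log\frac{a^\infty}{a_2}=\int_0^\infty\Big({\bf 1}_{x>1}-\frac{x^2}{\sqrt{x^4+w}}\Big)\frac{dx}x+o(1)=\frac12\log\frac{\sqrt w}2+o(1).
\]
Thus $(a^\infty)^2=(1+o(1))(W_*/8\Lambda)^{1/2}$, and \eqref{formula} follows.
\end{proof}

\section{Backgrounds with a large initial expansion rate}\label{sec:large}

In this section no constant depends on the background.

\subsection{Estimates in the geodesic gauge}

Write ${\bf g}=a^2(-d\eta^2+g)$, where now $a=a_F$, $\cH=\partial_ta_F$ and $p=\varphi_0/a^2$. Let $e_I=e_I^i\partial_i$ be the $g$-orthonormal frame that starts from $\mathring g^{-1/2}$ and for which $a^{-1}e_I$ is parallel along the normal geodesics. Put
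\[
\gamma_{IJB}=g(\nabla_{e_I}e_J,e_B),\qquad K^i{}_j=ak^i{}_j+\cH\delta^i_j,\qquad\varpi=\psi'-p,\qquad\psi_I=e_I\psi,
\]
and $u=(e_I^i-\delta_I^i,K_{IJ},\gamma_{IJB},\varpi,\psi_I)$. Let $Q$ denote quadratic expressions in $u$ with numerical coefficients. The frame equations of \cite[Section 2]{F}, taken with unit lapse and with the mean curvature left free, become
\begin{equation}\label{geo}
\begin{gathered}
K_{IJ}'+2\cH K_{IJ}+\cH\tr K\,\delta_{IJ}=e_C\gamma_{IJC}-e_I\gamma_{CJC}+Q,\qquad
\gamma_{IJB}'=e_BK_{IJ}-e_JK_{BI}+Q,\\
\varpi'+2\cH\varpi=e_C\psi_C+p\tr K+Q,\qquad\psi_I'=e_I\varpi+Q,\qquad(e_I^i)'=K_{IC}e_C^i .
\end{gathered}
\end{equation}
The constraints read
\begin{equation}\label{geo.con}
\mathcal C_J:=e_IK_{IJ}-e_J\tr K=-p\psi_J+Q,\qquad\mathcal C_0:=e_J\gamma_{CJC}=-2\cH\tr K-p\varpi+Q .
\end{equation}
That these two constraints close the energy estimate in the geodesic gauge was observed by Fournodavlos--Smulevici \cite{FSm}. We add a frequency weight to make the estimate uniform.

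\begin{proposition}\label{prop:geo}
There is an absolute $N_0$ such that, for small $\eps$, the development of an $\eps$-perturbation of order $N_0$ exists in this gauge as long as $\cH\ge1$. During that time, $\|u\|_4+\|\psi-\psi_F\|_4\lesssim\eps$.
\end{proposition}
\begin{proof}
We have $\cH\approx|\varphi_0|a^{-2}+\sqrt\Lambda\,a$. So each set $\{2^j\le\cH<2^{j+1}\}$ has bounded measure with respect to $da/a=\cH\,d\eta$. In particular,
\begin{equation}\label{short}
\text{the set }\{\cH\ge M_0\}\text{ has length }\lesssim1/M_0\text{ in }\eta,\qquad\text{for any }M_0\ge1 .
\end{equation}
For a large absolute constant $A$, define
\[
\varrho=\frac{\langle\xi\rangle\cH}{\langle\xi\rangle+\cH}\ge\frac12,\qquad w=\langle\xi\rangle^{N_0}\exp\Big(-A\int_0^\eta\varrho\,d\eta\Big).
\]
Then $w(\eta,0)\gtrsim1$, and
\[
N_0-\frac{\partial\log w}{\partial\log\langle\xi\rangle}=A\int\frac{\langle\xi\rangle\cH}{(\langle\xi\rangle+\cH)^2}\frac{da}a\in[0,CA].
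\]
We take an integer $N_0\ge CA+4$. Then $w/\langle\xi\rangle^4$ is nondecreasing in $|\xi|$, and $w/\langle\xi\rangle^{N_0}$ is nonincreasing. Hence, with constants depending on $N_0$,
\[
w(\xi+\zeta)\lesssim w(\xi)+w(\zeta),\qquad|w(\xi+\zeta)-w(\xi)||\xi|\lesssim|\zeta|w(\xi)+|\xi|w(\zeta).
\]
These give the usual product and commutator estimates for the multiplier $w$. The first inequality also holds for $\tilde w=\varrho^{1/2}w/\langle\xi\rangle$.

Let $\cE$ be $\|wu\|_0^2$, with the $\gamma$ components counted with a factor $\frac12$. Let $\mathcal D\ge\frac12\cE$ be the same expression with $\varrho^{1/2}w$ in place of $w$. We differentiate $\cE$ using \eqref{geo}. Since $|p|\le\sqrt6\,\cH$, the term with $p\tr K$ is dominated by the damping of $\tr K$ and $\varpi$. The first order terms cancel after integration by parts, except for $e_I\gamma_{CJC}$. Integrating that one by parts twice, we find
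\[
\tfrac12\cE'+A\mathcal D\le C\cE+\langle w\mathcal C_J,w\gamma_{CJC}\rangle-\langle w\mathcal C_0,w\tr K\rangle+C_{N_0}\cE^{3/2}.
\]

At frequencies $\langle\xi\rangle\ge\cH$, where $\cH\le2\varrho$, we use the right sides of \eqref{geo.con}. At the other frequencies, where $\langle\xi\rangle\le2\varrho$, we use the left sides. These have the form $\partial u+u\,\partial u$, and $\|\tilde w(u\,\partial u)\|_0\le C_{N_0}\cE^{1/2}\mathcal D^{1/2}$. Altogether,
\[
\tfrac12\cE'+A\mathcal D\le\big(C+C_{N_0}\cE^{1/2}\big)\mathcal D,
\]
where $C$ depends neither on $A$ nor on $N_0$. Choose $A=C+1$. Then $\cE$ is nonincreasing if it is initially small, which bounds $\|u\|_4$. The bound for $\psi-\psi_F$ follows from $(\psi-\psi_F)'=\varpi$ and \eqref{short}. Existence follows from Appendix \ref{app}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

Let $S_0$ be the symmetric tensor with zero diagonal and
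\[
(S_0)_{23}=\cos x^1,\qquad(S_0)_{13}=\cos x^2,\qquad(S_0)_{12}=\cos x^3 .
\]
It is transverse and traceless, and $\|v^i\partial_iS_0\|_{-1}\approx|v|$. Let $M_0\ge2$ be a large absolute constant. We use Theorems \ref{thm:main} and \ref{thm:limit} with $N=3$ and $M=M_0$. The examples below are $C\eps$-perturbations, which suffices after replacing $\eps$ by $\eps/C$.

\emph{Case 1: $H_0\le M_0$.} Parts (a) and (b) are contained in Theorem \ref{thm:main}. For (c), let $c_0=1+\max|S_0|^2$ and take
\[
\mathring g=\delta,\qquad\mathring k=-\big(H_0^2+\tfrac16c_0\eps^2\big)^{1/2}\delta-\eps S_0,\qquad\mathring\psi=0,\qquad
\mathring\varphi=\pm\big(\varphi_0^2+\eps^2(c_0-|S_0|^2)\big)^{1/2},
\]
with the sign of $\varphi_0$. These data solve \eqref{constraints}. They form a $C\eps$-perturbation, because $(r^2+c_0-|S_0|^2)^{1/2}-r$ is bounded in $H^{N_0}$ uniformly in $r\ge0$. Also $d\gtrsim\eps$. So (c) follows from Theorem \ref{thm:limit} and \eqref{threshold2}.

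\emph{Case 2: $H_0>M_0$, and $\cH$ first reaches $M_0$ at $a=a_e$.} There $\cH$ is nonincreasing, which means $\Lambda a_e^2\le p^2$. Hence $|p|\approx M_0$ at $a_e$, $|\varphi_0|\ge1$, and $a_e^2\approx|\varphi_0|\approx H_0$.

Rescale the spacetime by $a_e^{-1}$. The new background has initial expansion rate $M_0$ and cosmological constant $\Lambda a_e^2$. Its threshold is therefore comparable to $(\Lambda H_0)^{1/6}\approx\eps_*$. By Proposition \ref{prop:geo}, the rescaled data on $\{a=a_e\}$ form a $C\eps$-perturbation of order $3$. The quantities $(a_F^\infty)^{-2}g^\infty$ and $\psi^\infty-\psi_F^\infty$ are unchanged by the rescaling. So (a) and (b) follow from Theorem \ref{thm:main}.

For (c), take the following solution of \eqref{constraints}:
\[
\mathring g=\delta+\eps S_0,\qquad\mathring k=-H_0\mathring g,\qquad\mathring\psi=0,\qquad\mathring\varphi=\pm(\varphi_0^2+\mathring R)^{1/2}.
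\]
By \eqref{short}, $g$ changes by at most $C\eps/M_0$ in $L^2$ before $a=a_e$, with $C$ independent of $M_0$. We fix $M_0$ so large that the rescaled data satisfy $d\gtrsim\eps$, and apply Theorem \ref{thm:limit}.

\emph{Case 3: $\cH>M_0$ for all time.} Either $\Lambda\ge1$, or $|\varphi_0|\ge1$ and the value of $\cH$ at $a^2=|\varphi_0|$ shows that $\Lambda|\varphi_0|\ge1$. Thus $\eps_*\gtrsim1$, and (c) is vacuous for small $c$.

Proposition \ref{prop:geo} applies for all time. By \eqref{short}, $g$ and $\psi$ converge to limits within $C\eps$ of $\delta$ and $\psi_F^\infty$ in $H^4$, which gives (b). Completeness follows as in Proposition \ref{prop:global}. By \eqref{geo}, the $H^3$ norms of
\[
a^{-5}(a^5\tr K)',\qquad a^{-2}\big(a^2(K_{IJ}-\tfrac13\tr K\,\delta_{IJ})\big)',\qquad a^{-2}(a^2\varpi)'
\]
are bounded in time. Hence $a\|(K,\varpi)\|_3$ is bounded. One more integration bounds \eqref{asym}, which gives (a). \qed

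\appendix
\section{Remarks on local existence and continuation}\label{app}

Smooth data have a smooth maximal development \cite{CBG}, and both gauges can be constructed inside it. For the geodesic gauge, one uses the normal exponential map.

For \eqref{gauge}, start from a slice of constant mean curvature on which $C_G\fe$ is small. By the proof of \eqref{n.est}, the map
\[
(F,r)\mapsto\Big(-\Delta F+(\mathfrak m+|S|^2+\pi^2)F-r,\ \int F\,dV\Big),\qquad r\in\mathbb R,
\]
is invertible. The implicit function theorem gives a smooth family of such slices. Their normalized lapse is close to $1$, so they form a foliation. Harmonic coordinates are obtained by solving a Poisson equation on each slice. They are unique up to translations, and these are fixed by $\int X^idx=0$.

Suppose that $\eta$ and $a$ stay bounded on an interval on which \eqref{Boots}, or the bound of Proposition \ref{prop:geo}, holds. Differentiate \eqref{n.eq}, \eqref{X.eq} and \eqref{wave} further, or \eqref{geo} and \eqref{geo.con} in the geodesic gauge. By the Moser inequalities, the resulting energy estimates are linear in the highest norm. So all Sobolev norms stay bounded, and the induced data converge smoothly at the end of the interval. The construction can be restarted from there.

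\end{document}
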